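\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Li}{{\rm Li}}
\newcommand{\ord}{{\rm ord}}

\title{On the distribution of the order of $g({\rm mod~}p)$\\
over residue classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification}. 11N37, 11N69, 11R45}}

\begin{abstract}
\noindent Moree determined, under the Generalized Riemann Hypothesis (GRH), how
the order of a rational number $g$ modulo a varying prime is distributed modulo
$4$ and modulo $3$. We give a short proof of his asymptotic formulae. The class
of the order is read off from the Frobenius element in a single Kummer field.
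Equidistribution then comes from the symmetry $\sigma\mapsto\sigma^{-1}$, and
the bias from summing quadratic characters over subgroups. No exact degrees or
intersections of Kummer fields are needed, and the conditional error term drops
from $x/\log^{3/2}x$ to $x\log\log x/\log^2x$.
\end{abstract}

\section{Introduction}
Fix integers $g_1,g_2$ with $g=g_1/g_2\not\in\{-1,0,1\}$, and write $\nu_p$ for
the valuation at a prime $p$. When $\nu_p(g)=0$, the number $g$ generates a
subgroup of $(\Z/p\Z)^\times$. Its order $\ord_g(p)$ and its index $r_g(p)$
satisfy
\begin{equation}\label{indord}
\ord_g(p)\,r_g(p)=p-1.
\end{equation}
Whether the order is divisible by a given integer is an old question, with
unconditional answers due to Hasse \cite{Hasse}, Wiertelak \cite{Wiertelak} and
others. Telling $1({\rm mod~}4)$ from $3({\rm mod~}4)$ is harder, because every
prime factor of the index matters, as it does in Artin's primitive root
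conjecture. Under GRH this was done by Chinen and Murata \cite{CM} for positive
integers $g$ that are not powers, and by Moree \cite{MoreeI} for all $g$.
Our aim is to simplify the proof of Moree's main results
\cite[Theorems 1 and 2]{MoreeI}.

Let $N_g(a,f;j,d)(x)$ be the number of primes $p\le x$ with $\nu_p(g)=0$,
$p\equiv a({\rm mod~}f)$ and $\ord_g(p)\equiv j({\rm mod~}d)$. For $n|m$ put
$K_{m,n}=\Q(\zeta_m,g^{1/n})$. For a prime $\ell$, $s\ge1$ and $i\in\{0,1\}$ put
$$S_i(\ell^s)=\sum_{k\ge s}\Big(\frac1{[K_{\ell^k,\ell^{k-i}}:\Q]}
-\frac1{[K_{\ell^{k+1},\ell^{k-i}}:\Q]}\Big).$$
For a Dirichlet character $\chi$ put $h_\chi(v)=\sum_{n|v}\mu(n)\chi(v/n)$.
Finally, for $x\ge3$, let
$$H=\log|g_1g_2|,\qquad E=(H+\log\log x)\frac{x}{\log^2x}.$$

The first result concerns the primes $p\equiv1({\rm mod~}4)$.
\begin{Thm}\label{main1}
Let $s\ge2$. Unconditionally, for $j=0$ and $j=2$,
$$N_g(1,2^s;j,4)(x)=\delta_g(1,2^s;j,4)\Li(x)
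+O_g\Big(\frac{x(\log\log x)^4}{\log^3x}\Big),$$
where
$$\delta_g(1,2^s;0,4)=2^{1-s}-S_1(2^s),\qquad
\delta_g(1,2^s;2,4)=S_1(2^s)-S_0(2^s).$$
The primes $p\equiv1({\rm mod~}2^s)$ with $\ord_g(p)$ odd have density
$S_0(2^s)$. Under GRH, for $j=1$ and $j=3$,
$$N_g(1,2^s;j,4)(x)=\frac{S_0(2^s)}2\,\frac{x}{\log x}+O(E),$$
with an absolute implied constant.
\end{Thm}

The second concerns the primes $p\equiv3({\rm mod~}4)$.
\begin{Thm}\label{main3}
Let $P_\pm(x)$ be the number of primes $p\le x$ with $p\equiv3({\rm mod~}4)$ and
$(\frac gp)=\pm1$. Then $N_g(3,4;0,4)(x)=0$ and $N_g(3,4;2,4)(x)=P_-(x)$.
Under GRH, for $j=1$ and $j=3$,
$$N_g(3,4;j,4)(x)=\frac{P_+(x)}2
+(-1)^{\frac{j-1}2}\frac{\Delta_g}4\,\frac x{\log x}+O(E),$$
with an absolute implied constant. Here, $\psi_1$ being the non-principal
character mod $4$,
$$\Delta_g=\sum_{\substack{2\nmid v\\ \sqrt{-2}\in K_{2v,2v}}}
\frac{h_{\psi_1}(v)}{[K_{2v,2v}:\Q]}
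-\sum_{\substack{2\nmid v\\ \sqrt{2}\in K_{2v,2v}}}
\frac{h_{\psi_1}(v)}{[K_{2v,2v}:\Q]}.$$
\end{Thm}

In \cite{MoreeI} the conditional error term is $O(Hx/\log^{3/2}x)$. Since
$H\ge\log2$, the bound $O(E)$ is stronger. The formulae for the modulus $3$
follow in the same way (Section \ref{drie}).

As in \cite{MoreeI}, GRH stands for the Riemann Hypothesis for the Dedekind zeta
functions of the fields $K_{m,n}$. Proofs of this hypothesis have very recently
been announced, see \cite{Liu} and the references there. We do not use them.

The proof in \cite{MoreeI} sorts the primes by the exact value of their index.
It runs Hooley's sieve \cite{Hooley} for each value and adds up the results,
which gives a triple series. The coefficients of this series are then compared
by means of the exact degree of $K_{m,n}$ and a case analysis of intersections
with cyclotomic fields. The later treatments of the order known to us
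\cite{MoreeII,Ziegler,PS} rest on the same decomposition; see \cite{MPS} for a
recent account.

Here we do not fix the index. We attach an index and an order mod $4$ to every
automorphism $\sigma$ of one field, of degree $O(x^{1/4})$, and so turn the count
of primes into an average over a finite group (Proposition \ref{transfer}).
If the index of $\sigma$ is divisible by $4$, then $\sigma^{-1}$ has the same
index and the opposite order. This explains the equidistribution in Theorem
\ref{main1}. Theorem \ref{main3} follows from the orthogonality of characters.
The sieve, the triple series and the case analysis all disappear, and a crude
lower bound replaces the degree formula.

Several ingredients are borrowed. The three ranges in Lemma \ref{hooley} are
Hooley's; Kurlberg and Pomerance \cite{KP} use them similarly to bound the number
of primes with large index. Viewing densities of this kind as averages over a
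Galois group, and evaluating them by characters, goes back to \cite{Lenstra} and
\cite{LMS}. Averages of general functions of the index alone were studied in
\cite{Pappalardi,FM}. Identity (\ref{identity}) is the group version of
\cite[Lemma 13]{MoreeI}, which is used there only to predict the value of
$\Delta_g$. We know of no earlier use of inversion in this problem. The even
classes in Theorem \ref{main1} are quoted in \cite{MoreeI} from Wiertelak. We
prove them too, from classical facts on zeta functions, and claim no novelty for
the method of Sections \ref{divisibility} and \ref{even}.

\section{Preliminaries}
Outside Section \ref{even} all implied constants are absolute. We take $x$ large,
as we may, since the coefficients of $x/\log x$ in our theorems are $O(H)$ by
Lemma \ref{degree} below. In asymptotic formulae we leave out the $O(H)$ primes
that divide $6g_1g_2$. Note that $\Li(x)=x/\log x+O(E)$.

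\subsection{The index and the splitting of primes}
As $(\Z/p\Z)^\times$ is cyclic, $n|r_g(p)$ holds exactly when $n|p-1$ and $g$ is
an $n$th power mod $p$. Hence, for $n|m$,
\begin{equation}\label{split}
p\text{ splits completely in }K_{m,n}\iff m|p-1\ \text{ and }\ n|r_g(p).
\end{equation}
Let $\pi_{m,n}(x)$ count these primes up to $x$.

For a Galois extension $L/\Q$ of degree $n_L$, the absolute value $d_L$ of the
discriminant satisfies $\log d_L\le n_L(\log n_L+\sum_{\ell|d_L}\log\ell)$, the
sum being over primes \cite[Proposition 6]{Serre}. The field $L=K_{m,n}$ has
degree at most $m^2$ and is unramified outside $mg_1g_2$, so that
\begin{equation}\label{disc}
\log d_L\le n_L(3\log m+H).
\end{equation}
Under the Riemann Hypothesis for $L$, the number of unramified primes $p\le x$
whose Frobenius element lies in a given conjugacy class $C$ is
$\frac{|C|}{n_L}\big(\Li(x)+O(\sqrt x\log(d_Lx^{n_L}))\big)$; this is the
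effective Chebotarev theorem \cite{LO}, \cite[Th\'eor\`eme 4]{Serre}. For
$L=K_{m,n}$ with $m\le x$, this number is therefore
\begin{equation}\label{cheb}
\frac{|C|}{[K_{m,n}:\Q]}\Li(x)+O(|C|H\sqrt x\log x).
\end{equation}

\subsection{Field degrees}
The following well-known type of bound is all that we need from Kummer theory.
\begin{Lem}\label{degree}
For every $n\ge1$ we have $[K_{n,n}:\Q]\ge n\varphi(n)/(3H)$.
\end{Lem}
{\it Proof}. Let $t=[K_{n,n}:\Q(\zeta_n)]$ and let $\gamma$ be the norm of
$g^{1/n}$ to $\Q(\zeta_n)$, so that $\gamma^n=g^t$. Every automorphism $\tau$ of
$\Q(\zeta_n)$ commutes with complex conjugation, whence
$\tau(\gamma\bar\gamma)=|\tau\gamma|^2=|g|^{2t/n}$. Thus $|g|^{2t/n}$ is rational.
Choose a prime $\ell$ with $\nu_\ell(g)\ne0$. Then $n$ divides $2t\nu_\ell(g)$,
and so $n\le2tH/\log2\le3tH$. \qed

\subsection{Truncating the index}
From now on let $y=(\log x)/10$, and let $M$ be the least common multiple of the
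positive integers up to $y$. For large $x$ we have $12|M$ and, by the prime number
theorem, $M\le x^{1/8}$. In this subsection $q$ denotes a prime power, so that
$\varphi(q)\ge q/2$.

A positive integer $v\nmid M$ can be written as $qw$ with $q>y$ and $(q,w)=1$.
Also $|h_\chi(v)|\le2^{\omega(v)}$, where $\omega(v)$ is the number of primes
dividing $v$. Lemma \ref{degree} therefore gives
\begin{equation}\label{tail}
\sum_{v\nmid M}\frac{|h_\chi(v)|}{[K_{v,v}:\Q]}
\le3H\sum_{q>y}\frac4{q^2}\sum_{w\ge1}\frac{2^{\omega(w)}}{w\varphi(w)}
\ll\frac H{\log x}.
\end{equation}
The next lemma is the corresponding statement for primes.

\begin{Lem}\label{hooley} {\rm (GRH)}.
The number of primes $p\le x$ with $r_g(p)\nmid M$ is $O(E)$.
\end{Lem}
{\it Proof}. For such a prime some $q>y$ divides $r_g(p)$. Put
$z_1=\sqrt x/\log^3x$ and $z_2=\sqrt x\log x$. By (\ref{split}), (\ref{cheb}) and
Lemma \ref{degree}, the range $q\le z_1$ contributes at most
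$$\sum_{y<q\le z_1}\pi_{q,q}(x)\ll\frac{H\Li(x)}y+z_1H\sqrt x\log x
\ll\frac{Hx}{\log^2x}.$$
In the range $z_1<q\le z_2$ we use only that $q|p-1$. The Brun--Titchmarsh bound
$\pi(x;q,1)\le2x/(\varphi(q)\log(x/q))$ and Mertens' estimate
$\sum_{q\le z}1/q=\log\log z+{\rm const}+O(1/\log z)$ show that it contributes
$$\ll\frac x{\log x}\sum_{z_1<q\le z_2}\frac1q\ll\frac{x\log\log x}{\log^2x}.$$
If $q>z_2$, then $p$ divides $g_1^k-g_2^k$ with $k=\ord_g(p)<\sqrt x/\log x$.
This non-zero integer has $O(kH)$ prime divisors, and summing over $k$ gives
$O(Hx/\log^2x)$. \qed

\subsection{The index and order of an automorphism}
Let $d\in\{3,4\}$ and $G={\rm Gal}(K_{dM,M}/\Q)$, so that $|G|\le4x^{1/4}$.
Fix $\alpha$ with $\alpha^M=g$. Given $\sigma\in G$, choose integers $a,b$ with
$\sigma(\zeta_{dM})=\zeta_{dM}^a$ and $\sigma(\alpha)=\zeta_M^b\alpha$. In
imitation of (\ref{indord}), define
$$r(\sigma)=\gcd(a-1,b,M),\qquad o(\sigma)=\frac{a-1}{r(\sigma)}\ ({\rm mod~}d).$$
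These do not depend on the choices, as $a$ is determined mod $dM$ and $b$ mod $M$.
For $n|M$ we have $K_{n,n}=\Q(\zeta_n,\alpha^{M/n})$, and hence
\begin{equation}\label{fix}
n|r(\sigma)\iff\sigma\text{ is the identity on }K_{n,n}.
\end{equation}
The fields $K_{n,n}$ are normal, and conjugate automorphisms have the same
$a({\rm mod~}dM)$. So $r$ and $o$ are class functions on $G$.

\begin{Prop}\label{transfer} {\rm (GRH)}.
For every function $F:\mathbb N\times\Z/d\Z\to[-1,1]$,
$$\sum_{p\le x}F(r_g(p),\ord_g(p))
=\frac{\Li(x)}{|G|}\sum_{\sigma\in G}F(r(\sigma),o(\sigma))+O(E).$$
\end{Prop}
{\it Proof}. A prime $p>y$ that does not divide $g_1g_2$ is unramified in
$K_{dM,M}$. Let $\sigma_p\in G$ be a Frobenius element at $p$. For it we may take
$a=p$, and (\ref{split}) and (\ref{fix}) give $r(\sigma_p)=\gcd(r_g(p),M)$. So if
$r_g(p)|M$, then
$$r(\sigma_p)=r_g(p)\quad\text{and}\quad o(\sigma_p)\equiv\ord_g(p)\ ({\rm mod~}d).$$
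By Lemma \ref{hooley} the sum over $p$ thus differs by $O(E)$ from the sum of
$F(r(\sigma_p),o(\sigma_p))$ over the unramified $p\le x$. Now apply (\ref{cheb})
to each conjugacy class. The errors add up to $O(|G|H\sqrt x\log x)=O(E)$. \qed

\begin{Lem}\label{inverse}
For all $\sigma\in G$ we have $r(\sigma^{-1})=r(\sigma)$. If $d|r(\sigma)$, then
also $o(\sigma^{-1})=-o(\sigma)$.
\end{Lem}
{\it Proof}. The first claim follows from (\ref{fix}), as $\sigma$ and
$\sigma^{-1}$ have the same fixed field. Put $r=r(\sigma)$, and write the
exponents $a$ of $\sigma$ and $\sigma^{-1}$ as $1+ro$ and $1+ro'$. Their product
is $1({\rm mod~}dM)$, hence $1({\rm mod~}dr)$. Thus
$o+o'+roo'\equiv0({\rm mod~}d)$, which gives the second claim. \qed

\subsection{Divisibility of the order}\label{divisibility}
Let $\ell\in\{2,3\}$, $s\ge1$ and $i\in\{0,1\}$. Let $U_i(\ell^s)(x)$ count the
primes $p\le x$ with $p\equiv1({\rm mod~}\ell^s)$ and $\nu_\ell(\ord_g(p))\le i$.
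Following Hasse, we sort these primes by $\nu_\ell(p-1)$.

\begin{Lem}\label{hasse}
Let $z>1$ be a power of $\ell$. Suppose that
$|\pi_{m,n}(x)-\Li(x)/[K_{m,n}:\Q]|\le\eta$ whenever $n|m|\ell z$. Then
$$U_i(\ell^s)(x)=S_i(\ell^s)\Li(x)+O\big(\eta\log z+Hz^{-2}\Li(x)\big).$$
\end{Lem}
{\it Proof}. A prime with $\nu_\ell(p-1)=k\ge s$ is counted exactly when
$\ell^{k-i}|r_g(p)$. By (\ref{split}),
$$U_i(\ell^s)(x)=\sum_{k\ge s}
\big(\pi_{\ell^k,\ell^{k-i}}(x)-\pi_{\ell^{k+1},\ell^{k-i}}(x)\big).$$
Apply the hypothesis to the $O(\log z)$ terms with $\ell^k\le z$. The other terms
count disjoint sets of primes with $z|r_g(p)$. Their sum is thus at most
$\pi_{z,z}(x)\le\eta+\Li(x)/[K_{z,z}:\Q]$. The densities of these sets are the
remaining terms of $S_i(\ell^s)$, and for the same reason they add up to at most
$1/[K_{z,z}:\Q]$. By Lemma \ref{degree} this is $O(Hz^{-2})$. \qed\\

Under GRH take the largest $z$ with $\ell z\le x$. By (\ref{cheb}) we may take
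$\eta\ll H\sqrt x\log x$, and so
\begin{equation}\label{hassegrh}
U_i(\ell^s)(x)=S_i(\ell^s)\Li(x)+O(H\sqrt x\log^2x).
\end{equation}

\section{Proof of the main results}
\subsection{Odd order}
Assume GRH and take $d=4$. In both theorems we find the sum and the difference of
the counts for $j=1$ and $j=3$. Note that $\nu_2(r_g(p))=\nu_2(p-1)$ when
$\ord_g(p)$ is odd.\\

\noindent{\it Proof of Theorem {\rm\ref{main1}} for odd $j$}. The sum of the two
counts is $U_0(2^s)(x)$, which is given by (\ref{hassegrh}). Their difference is
the sum over $p$ in Proposition \ref{transfer}, where $F(r,o)=\psi_1(o)$ if
$2^s|r$ and $F(r,o)=0$ otherwise. Since $s\ge2$, Lemma \ref{inverse} shows that
$F(r(\sigma),o(\sigma))$ changes sign under $\sigma\mapsto\sigma^{-1}$. Its sum
over $G$ therefore vanishes, and the difference is $O(E)$. \qed\\

\noindent{\it Proof of Theorem {\rm\ref{main3}} for odd $j$}. If
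$p\equiv3({\rm mod~}4)$, the elements of odd order in $(\Z/p\Z)^\times$ are the
squares. So the sum of the two counts is $P_+(x)$. Their difference is the sum
over $p$ in Proposition \ref{transfer}, where now $F(r,o)=\psi_1(o)$ if
$\nu_2(r)=1$ and $F(r,o)=0$ otherwise. For $\sigma\in G$, with exponent $a$, we
claim that
\begin{equation}\label{identity}
F(r(\sigma),o(\sigma))=\psi_1\Big(\frac{a-1}2\Big)
\sum_{2v|r(\sigma),\ 2\nmid v}h_{\psi_1}(v).
\end{equation}
Write $a-1=ro$ with $r=r(\sigma)$. If $r$ is odd the sum is empty, and if $4|r$
then $(a-1)/2$ is even; in either case both sides vanish. If $\nu_2(r)=1$, the sum
equals $\psi_1(r/2)$ by M\"obius inversion, and the right hand side is
$\psi_1(o)\psi_1(r/2)^2=\psi_1(o)$. This proves the claim.

The field $K_{4M,M}$ contains $\sqrt2=\zeta_8+\zeta_8^{-1}$ and
$\sqrt{-2}=\zeta_8+\zeta_8^3$, so
$\chi_\pm(\sigma)=\sigma(\sqrt{\pm2})/\sqrt{\pm2}$ defines two quadratic
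characters of $G$. We have $\chi_-(\sigma)=1$ exactly for
$a\equiv1,3({\rm mod~}8)$, and $\chi_+(\sigma)=1$ exactly for
$a\equiv1,7({\rm mod~}8)$. Hence
$$\psi_1\Big(\frac{a-1}2\Big)=\frac{\chi_-(\sigma)-\chi_+(\sigma)}2.$$
Let $v$ be an odd divisor of $M$. By (\ref{fix}), the $\sigma$ with
$2v|r(\sigma)$ form the subgroup that fixes $K_{2v,2v}$. The sum of $\chi_\pm$
over this subgroup is $|G|/[K_{2v,2v}:\Q]$ if $\sqrt{\pm2}\in K_{2v,2v}$, and is
zero otherwise. So the average of (\ref{identity}) over $G$ is the part of the
series for $\Delta_g/2$ with $v|M$. Since $K_{v,v}\subseteq K_{2v,2v}$, this is
$\Delta_g/2+O(H/\log x)$ by (\ref{tail}). The difference of the two counts is
therefore $\frac12\Delta_g\Li(x)+O(E)$. \qed

\subsection{Even order}\label{even}
Here GRH is not assumed. If $p\equiv3({\rm mod~}4)$ and $\nu_p(g)=0$, then
$4\nmid\ord_g(p)$, and the order is even exactly when $(\frac gp)=-1$. This
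completes Theorem \ref{main3}.

For Theorem \ref{main1} we need an unconditional value of $\eta$ in Lemma
\ref{hasse}. We use three classical facts about a Galois extension $L/\Q$. The
letter $\rho$ denotes the non-trivial zeros of $\zeta_L$, counted with
multiplicity.
\begin{itemize}
\item[i)] (Explicit formula, \cite[Theorem 7.1 and Lemma 5.4]{LO}.) For
$2\le T\le u$,
$$\sum_{N\mathfrak p^k\le u}\log N\mathfrak p
=u-\sum_{|{\rm Im}\,\rho|<T}\frac{u^\rho}\rho+\sum_{|\rho|<1/2}\frac1\rho
+O\Big(\frac{u\log u}T\log(d_Lu^{n_L})\Big),$$
where $\mathfrak p$ runs over the prime ideals of $L$. The number of zeros
involved is $O(T\log(d_Lu^{n_L}))$. Both constants are absolute.
\item[ii)] (Zero-free region, \cite[Theorem 1.9]{Weiss}, \cite[Theorem 3.1]{TZ}.)
Let $L$ be abelian over a subfield $L_0$ of degree $n_0$. Let $Q$ be the maximum
of $d_{L_0}N\mathfrak f_\chi$ over the characters $\chi$ of ${\rm Gal}(L/L_0)$,
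where $\mathfrak f_\chi$ is the conductor. For $T\ge3$, every zero with
$|{\rm Im}\,\rho|\le T$, except possibly one simple real zero, satisfies
${\rm Re}\,\rho\le1-c_0/\log(Q(n_0T)^{n_0})$. Here $c_0>0$ is absolute.
\item[iii)] (Heilbronn and Stark, \cite[Theorem 3]{Stark}.) A simple real zero
$\rho$ of $\zeta_L$ is a zero of the zeta function of a subfield of degree at
most $2$.
\end{itemize}

\begin{Lem}\label{pnt}
There is $c=c(g)>0$ such that, for large $x$ and all powers of two $n|m$ with
$m\le c\log x/(\log\log x)^2$,
$$\pi_{m,n}(x)=\frac{\Li(x)}{[K_{m,n}:\Q]}+O_g\Big(\frac x{\log^3x}\Big).$$
\end{Lem}
{\it Proof}. Let $m\le\log x$ and take $L=K_{m,n}$, $L_0=\Q(\zeta_m)$ and
$T=\log^5x$. The extension $L/L_0$ is cyclic and its degree $t$ is a power of
two. So at least half of its characters are faithful. These have the largest
conductor, since every character is a power of each of them. The
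conductor-discriminant formula $d_L=\prod_\chi(d_{L_0}N\mathfrak f_\chi)$ thus
gives $d_L\ge Q^{t/2}$, and (\ref{disc}) yields $\log Q\ll_g m\log\log x$.

By ii), there is $c_1=c_1(g)\in(0,\frac14]$ such that the zeros with
$|{\rm Im}\,\rho|\le T$ satisfy
$${\rm Re}\,\rho\le\beta:=1-\frac{c_1}{m\log\log x},$$
with one possible exception. By iii), the exception is a zero of the zeta function
of a field of degree at most $2$ that is unramified outside $2g_1g_2$. There are
only finitely many such fields, so after decreasing $c_1$ there is no exception.

Take $c=c_1/9$, so that $x^{3/4}\le x^\beta\le x/\log^9x$, and let
$\sqrt x\le u\le x$. Each zero contributes $O(x^\beta)$ to the formula in i); for
$|\rho|<1/2$ use $|(u^\rho-1)/\rho|\le\sqrt u\log u$. Since
$\log(d_Lu^{n_L})\ll_g n_L\log x$, the right hand side is
$u+O_g(n_Lx/\log^3x)$. The left hand side is $n_L(\theta(u)+O_g(\sqrt u))$, where
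$\theta(u)$ is the sum of $\log p$ over the primes $p\le u$ that split completely
in $L$. Hence $\theta(u)=u/n_L+O_g(x/\log^3x)$, and partial summation over
$[\sqrt x,x]$ finishes the proof. \qed\\

\noindent{\it Proof of Theorem {\rm\ref{main1}} for even $j$}. Let $z$ be the
largest power of two with $2z\le c\log x/(\log\log x)^2$. Lemmas \ref{hasse} and
\ref{pnt} give, for $i=0$ and $i=1$,
$$U_i(2^s)(x)=S_i(2^s)\Li(x)+O_g\Big(\frac{x(\log\log x)^4}{\log^3x}\Big).$$
For $i=0$ this gives the stated density of the primes with odd order. The count
for $j=2$ is $U_1(2^s)(x)-U_0(2^s)(x)$. The count for $j=0$ is
$\pi(x;2^s,1)-U_1(2^s)(x)+O(H)$. Here
$\pi(x;2^s,1)=2^{1-s}\Li(x)+O(x/\log^3x)$, by the Siegel--Walfisz theorem if
$2^s\le\log^3x$ and trivially otherwise. \qed

\section{Modulus 3}\label{drie}
Taking $d=3$ gives the asymptotic formulae on which \cite[Section 6]{MoreeI}
rests, again with the smaller error term.

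\begin{Thm} {\rm (GRH)}.
Let $\xi_1$ be the non-principal character mod $3$. For $j\in\{1,2\}$ and $s\ge1$,
\begin{align*}
N_g(1,3^s;j,3)(x)&=\frac{S_0(3^s)}2\,\frac x{\log x}+O(E),\\
N_g(2,3;j,3)(x)&=\Big(\frac14+\frac{\xi_1(j)}4
\sum_{\zeta_3\not\in K_{v,v}}\frac{h_{\xi_1}(v)}{[K_{v,v}:\Q]}\Big)
\frac x{\log x}+O(E),
\end{align*}
with absolute implied constants.
\end{Thm}
{\it Proof}. In the first formula the two counts add up to $U_0(3^s)(x)$, which is
given by (\ref{hassegrh}). Their difference corresponds to $F(r,o)=\xi_1(o)$ if
$3^s|r$ and $F(r,o)=0$ otherwise. It is $O(E)$ by Proposition \ref{transfer} and
Lemma \ref{inverse}.

In the second formula the two counts add up to
$\pi(x;3,2)+O(H)=\frac12\Li(x)+O(E)$. Their difference corresponds to
$F(r,o)=\xi_1(o)\xi_1(r)^2$, for which
$$F(r(\sigma),o(\sigma))=\xi_1(a-1)\,\xi_1(r(\sigma))
=\frac{1-\xi_1(a)}2\sum_{v|r(\sigma)}h_{\xi_1}(v).$$
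For $v|M$, the character $\sigma\mapsto\xi_1(a)$ is trivial on the subgroup that
fixes $K_{v,v}$ exactly when $\zeta_3\in K_{v,v}$. The average over $G$ is
therefore $\frac12\sum h_{\xi_1}(v)/[K_{v,v}:\Q]$, summed over the $v|M$ with
$\zeta_3\not\in K_{v,v}$. Now apply (\ref{tail}) and Proposition \ref{transfer}.
\qed

\end{document}
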